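\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Algebraic equivalence of deformations]{A short proof of algebraic equivalence\\ for deformations of real-algebraic CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lamel and Mir proved that biholomorphically equivalent algebraic deformations of minimal holomorphically nondegenerate real-algebraic CR submanifolds are algebraically equivalent. We give a short proof of this theorem and of the approximation statement behind it. We write a given equivalence as an algebraic map evaluated at finitely many holomorphic functions of the parameter, and apply the classical theorem of Artin to these functions. Popescu's nested approximation theorem is not needed.
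\end{abstract}

\maketitle

\section{Introduction}\label{s:int}

Holomorphic maps between real-algebraic submanifolds of complex space are often forced to be algebraic. This was found by Poincar\'e \cite{Po} for spheres in $\C^2$, by Webster \cite{We} for Levi nondegenerate hypersurfaces, and by Baouendi, Ebenfelt and Rothschild \cite{BER96} for generic submanifolds that are minimal and holomorphically nondegenerate. For families of such submanifolds an equivalence may be transcendental, and the question becomes whether it can be replaced by an algebraic one.

In this paper we give a short proof of the positive answer obtained by Lamel and Mir \cite{LM}. Recall that a germ of a CR submanifold is {\em minimal} if it contains no smaller CR submanifold of the same CR dimension through the base point. It is {\em holomorphically nondegenerate} if every germ of a holomorphic vector field tangent to it vanishes on it.

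As in \cite{LM}, an {\em algebraic deformation} of $(M_0,p)\subset\C^n$ is a family of germs $(M_s,p)$, with $s\in\R^k$ near $0$, whose total space
\[
M=\{(z,s): z\in M_s\}\subset \C^n\times\R^k
\]
is a real-algebraic CR submanifold of $\C^{n+k}$ near $(p,0)$. A {\em biholomorphism} between two deformations $(M_s,p)$ and $(M'_t,p')$ is a pair $(B,\varphi)$ of germs. Here $\varphi\colon(\R^k,0)\to(\R^k,0)$ is a real-analytic diffeomorphism, identified with its complexification, $B\colon(\C^n\times\C^k,(p,0))\to(\C^n,p')$ is holomorphic, and $B(\cdot,s)$ maps $(M_s,p)$ biholomorphically onto $(M'_{\varphi(s)},p')$ for all small real $s$. The deformations are {\em biholomorphically equivalent} if such a pair exists, and {\em algebraically equivalent} if there is one with $B$ and $\varphi$ algebraic.

\begin{Thm}[Lamel--Mir]\label{t:main}
For algebraic deformations of minimal holomorphically nondegenerate real-algebraic CR submanifolds of $\C^n$, biholomorphic equivalence and algebraic equivalence coincide.
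\end{Thm}

The following example from \cite{LM} shows the difficulty, and we use it to illustrate our method.

\begin{Exa}
The constant deformation of $\{\im w=|z|^2\}\subset\C^2$, with $k=1$, has the transcendental automorphism $B=(e^sz,e^{2s}w)$, $\varphi(s)=s$. This map is obtained from the algebraic map $(b_1z,b_2w)$ by substituting $b=(e^s,e^{2s})$. The hypersurface is preserved exactly when $b_2=|b_1|^2$, so any algebraic solution $b(s)$ of this equation with $b(0)=(1,1)$ gives an algebraic automorphism.
\end{Exa}

We shall see that the general case works in the same way. This gives the approximation theorem of \cite{LM}, which contains Theorem~\ref{t:main}.

\begin{Thm}\label{t:app}
Let $(B,\varphi)$ be a biholomorphism between two deformations as in Theorem~{\rm\ref{t:main}}, and let $\ell\geq1$. Then there is an algebraic biholomorphism $(B^\ell,\varphi^\ell)$ between them with the same $\ell$-jet as $(B,\varphi)$ at $(p,0)$.
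\end{Thm}

The same argument gives the geometric form of the result \cite[Theorems 1.4, 1.5 and 4.1]{LM}, where the CR orbits play the role of the $M_s$. We state explicitly the equality of dimensions that is implicit there.

\begin{Thm}\label{t:geom}
Let $(M,p)\subset\C^N$ be a germ of a holomorphically nondegenerate real-algebraic CR submanifold whose local CR orbits have constant dimension. Let $M'\subset\C^N$ be a real-algebraic submanifold of the same dimension as $M$, and let $h\colon(\C^N,p)\to\C^N$ be holomorphic with $h(M)\subset M'$. Assume that $h$ is a biholomorphism, or that $M$ is generic and $\Jac h\not\equiv0$. Then for each $\ell\geq1$ there is an algebraic germ $h^\ell$ with $h^\ell(M)\subset M'$ and with the same $\ell$-jet as $h$ at $p$.
\end{Thm}

For finitely nondegenerate submanifolds these results are due to Baouendi, Rothschild and Zaitsev \cite{BRZ2}. The proof in \cite{LM} carries algebraic relations along iterated Segre mappings with parameters, builds an auxiliary polynomial system by elimination, and solves that system with Popescu's nested approximation theorem \cite{P}. Mir \cite{Mir12} later allowed holomorphically degenerate sources and arbitrary real-algebraic targets, again using Popescu's theorem; see also the survey \cite{Mir14}. We do not reprove that more general result.

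Our proof has three steps. First, the map $h=(B,\varphi)$ is algebraic in $z$ for each $s$ in an open set. This follows from \cite{BER96}, as already noted in \cite{LM}, and it is all the CR geometry we need. Second, this property alone implies that
\[
h(z,u)=H(z,a(u)),\qquad H\ \text{algebraic},\quad a\ \text{holomorphic}.
\]
Third, the condition that $H(z,a(u))$ send one total space into the other is a system of real-algebraic equations in $s$ and $a(s)$ only. The theorem of Artin \cite{A69} applies to it directly.

The tools in the last two steps are known. The second step begins with a Baire category argument of the kind used by Bochner and Martin \cite{BM} for separately algebraic functions, and continues with the normalization argument of Artin and Mazur \cite{AM}. For series algebraic over a ring of polynomials with formal coefficients, the factorization is \cite[Lemma 3.2]{CPR}. There it is derived from Nagata's theorem \cite[44.1]{Na} and combined with Artin's theorem to solve linear nested systems. The Taylor expansion along the fibres in the third step also occurs in \cite{LM}. What we add is the observation that these tools reduce the deformation problem to the algebraicity theorem without parameters.

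Section~\ref{s:prelim} states the results that we quote. Section~\ref{s:fact} proves the factorization, and Section~\ref{s:proof} proves the three theorems. For completeness, Section~\ref{s:ber} recalls the short proof of the one case of the algebraicity theorem that we use.

\section{Preliminaries and notation}\label{s:prelim}

\subsection{Algebraic functions and mappings}
We write $\C\{x\}$ for the ring of convergent power series in $x=(x_1,\dots,x_r)$. A holomorphic or real-analytic function is {\em algebraic} (in the second case, {\em real-algebraic}) if it satisfies a nontrivial polynomial equation with polynomial coefficients. On a connected domain it is enough to check this near one point. Algebraicity is preserved by differentiation, composition, conjugation, complexification and the implicit function theorem. The ring of real-algebraic germs at a point is noetherian (see \cite[Chapter 8]{BCR}).

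\begin{Thm}[Artin]\label{t:artin}
Let $(\Phi_i)_{i\in I}$ be real-algebraic germs at $0\in\R^k\times\R^r$, and let $a\colon(\R^k,0)\to(\R^r,0)$ be a real-analytic germ with $\Phi_i(s,a(s))\equiv0$ for all $i$. Then for every $\ell\geq1$ this system has a real-algebraic solution $a^\ell(s)$ with the same $\ell$-jet as $a$ at $0$.
\end{Thm}

For finite $I$ see \cite{A69} and \cite[Theorem 8.3.1]{BCR}. The general case follows because finitely many of the $\Phi_i$ generate the same ideal as all of them.

We also need Zariski's theorem on the analytic irreducibility of normal varieties, in the following standard form. It holds because $\C\{u\}$ is an excellent ring; see \cite[\S34]{Ma1} and \cite[7.8.3]{EGA}.

\begin{Thm}\label{t:zariski}
Let $R$ be the normalization of an integral domain finitely generated over $\C\{u\}$. Then $R$ is finitely generated over $\C\{u\}$, and its completion at any maximal ideal is an integral domain.
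\end{Thm}

\subsection{CR orbits and nondegeneracy}\label{ss:cr}
The following facts can be found in \cite[\S1]{BER96} and \cite{BERbook}. The {\em intrinsic complexification} of a germ of a real-algebraic CR submanifold $M\subset\C^N$ is the smallest germ of a complex submanifold containing $M$. It is algebraic, and $M$ is generic in it. The {\em CR orbit} of $q\in M$ is the integral submanifold through $q$ of the Lie algebra generated by the CR vector fields and their conjugates. The submanifold $M$ is minimal at $q$ exactly when this Lie algebra spans $\C T_qM$.

Let $M$ be generic, with defining functions $\rho_1,\dots,\rho_d$ and a basis $L_1,\dots,L_{N-d}$ of CR vector fields. Then $M$ is {\em finitely nondegenerate} at $q$ if the vectors $L^\beta(\partial\rho_j/\partial Z)(q)$, for all $j$ and $\beta$, span $\C^N$. This condition is open and biholomorphically invariant. If $M$ is connected and holomorphically nondegenerate, it holds on a dense subset of $M$ \cite[Proposition 1.3.1]{BER96}. We use the algebraicity theorem of \cite{BER96} only at such points.

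\begin{Thm}[Baouendi--Ebenfelt--Rothschild]\label{t:ber}
Let $h$ be a germ of a biholomorphism of $\C^N$ mapping a germ $(M,q)$ of a real-algebraic generic submanifold onto another such germ. If $M$ is finitely nondegenerate at $q$, then $h$ is algebraic on the intrinsic complexification of the CR orbit of $q$.
\end{Thm}

\section{A key factorization property for holomorphic mappings}\label{s:fact}

\subsection{Statement of the factorization property}
From now on $z\in\C^n$, $u\in\C^k$ and $s\in\R^k$.

\begin{Def}
A holomorphic germ $h(z,u)$ at $0$ is {\em fibrewise algebraic} if it has a representative on a polydisc $\Delta\times\Delta'$ centered at $0$ such that $h(\cdot,s)$ is algebraic for all $s$ in a nonempty open subset $U$ of $\Delta'\cap\R^k$.
\end{Def}

The set $U$ need not contain $0$.

\begin{Pro}\label{p:key}
Let $h\colon(\C^n\times\C^k,0)\to(\C^N,0)$ be fibrewise algebraic. Then there are an integer $r$, a holomorphic germ $a\colon(\C^k,0)\to(\C^r,0)$ and an algebraic germ $H\colon(\C^n\times\C^r,0)\to(\C^N,0)$ such that
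\begin{equation}\label{e:fact}
h(z,u)=H(z,a(u)).
\end{equation}
\end{Pro}

\subsection{Algebraic dependence over $\C\{u\}[z]$}

\begin{Lem}\label{l:baire}
A fibrewise algebraic function $f$ is algebraic over $\C\{u\}[z]$.
\end{Lem}

\begin{proof}
For each integer $D$, expand the functions $z^\alpha f(z,u)^j$ with $|\alpha|+j\leq D$ in powers of $z$. Their coefficients form the columns of a matrix $C_D(u)$ with finitely many columns, infinitely many rows, and entries holomorphic on $\Delta'$. The function $f(\cdot,s)$ satisfies a nontrivial polynomial equation of degree at most $D$ exactly when all maximal minors of $C_D(s)$ vanish.

The sets of $s\in U$ where this happens are closed in $U$, and they cover $U$ as $D$ varies. By Baire's theorem one of them has an interior point. For that $D$ the maximal minors vanish on an open subset of $\R^k$, hence on $\Delta'$. So the columns of $C_D$ are linearly dependent over the quotient field of $\C\{u\}$. Clearing denominators gives a nontrivial relation $\sum c_{\alpha j}(u)z^\alpha f^j=0$ with $c_{\alpha j}\in\C\{u\}$.
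\end{proof}

\subsection{Proof of Proposition~\ref{p:key}}
Put $A=\C\{u\}[z]$, and let $R$ be the normalization of $A[h_1,\dots,h_N]$. Since $\C\{z,u\}$ is integrally closed, $R\subset\C\{z,u\}$. By Theorem~\ref{t:zariski} we can write $R=A[y_1,\dots,y_m]$, where $y_i(0)=0$ for all $i$ and $y_i=h_i$ for $i\leq N$. The elements of $R$ vanishing at $0$ form the maximal ideal $\m=(z,u,y)R$.

By Lemma~\ref{l:baire}, $R$ is algebraic over $A$. The dimension inequality \cite[Theorem 15.5]{Ma2} therefore gives $\dim R_\m\leq\dim A_{(z,u)}=n+k$. By Theorem~\ref{t:zariski}, the completion $\widehat R$ of $R_\m$ is then a domain of dimension at most $n+k$. The natural map $\widehat R\to\C[[z,u]]$ is onto, because $z$ and $u$ lie in $\m$. A nonzero kernel would lower the dimension, so this map is an isomorphism. In particular, an element of $R$ without constant and linear terms belongs to $\m^2$.

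Apply this to the components of $y-\lambda(z,u)$, where $\lambda$ is the linear part of $y$. We obtain
\[
y=\lambda(z,u)+Q(z,u,y),
\]
where the components of $Q$ lie in the ideal $(z,u,Y)^2$ of $\C\{u\}[z,Y]$. As a polynomial map in $(z,Y)$, the sum $\lambda+Q$ has finitely many nonzero coefficients $c_1,\dots,c_r\in\C\{u\}$. Put $a_j=c_j-c_j(0)$, and replace each $c_j$ by $c_j(0)+b_j$, where $b_j$ is a new variable. This gives a polynomial map $P(z,b,Y)$ with
\[
y=P(z,a(u),y),\qquad P(0)=0,\qquad \frac{\partial P}{\partial Y}(0)=0.
\]
By the implicit function theorem, $Y=P(z,b,Y)$ has a unique solution $Y=G(z,b)$ near $0$, and $G$ is algebraic. Uniqueness gives $y=G(z,a(u))$. The first $N$ components of $G$ form the required map $H$. \qed

\section{Proof of Theorems~\ref{t:main}, \ref{t:app} and \ref{t:geom}}\label{s:proof}

By a {\em family} we mean a germ at $0$ of a real-algebraic submanifold $M\subset\C^n\times\R^k$ on which $(z,s)\mapsto s$ is a submersion. Its fibres are denoted by $M_s\subset\C^n$. The total space of a deformation with $p=0$ is a family, since it contains $\{0\}\times\R^k$ near $0$. We first prove an approximation theorem that has no CR hypothesis.

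\begin{Thm}\label{t:technic}
Let $M$ be a family, $(M',0)\subset\C^N$ a germ of a real-algebraic submanifold, and $h\colon(\C^n\times\C^k,0)\to(\C^N,0)$ a fibrewise algebraic germ with $h(M)\subset M'$. Then for each $\ell\geq1$ there is an algebraic germ $h^\ell$ with $h^\ell(M)\subset M'$ and with the same $\ell$-jet as $h$ at $0$. If a component of $h$ is independent of $z$, or vanishes for $z=0$, then so does the corresponding component of $h^\ell$.
\end{Thm}

\begin{proof}
Take $H$ and $a$ from Proposition~\ref{p:key}. If $h_j$ is independent of $z$, replace $H_j(z,b)$ by $H_j(0,b)$. If $h_j(0,u)\equiv0$, replace $H_j(z,b)$ by $H_j(z,b)-H_j(0,b)$. Neither change affects \eqref{e:fact}.

Choose a real-algebraic parametrization $(x,s)\mapsto(\gamma(x,s),s)$ of $M$ with $\gamma(0)=0$, and a real-algebraic map $\rho'$ whose zero set is $M'$. Regard $b\in\C^r$ as a point of $\R^{2r}$ and expand
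\[
\rho'\bigl(H(\gamma(x,s),b)\bigr)=\sum_\alpha\Phi_\alpha(s,b)\,x^\alpha .
\]
Each $\Phi_\alpha$ is real-algebraic. For any holomorphic germ $c\colon(\C^k,0)\to(\C^r,0)$, the map $H(z,c(u))$ sends $M$ into $M'$ if and only if
\begin{equation}\label{e:system}
\Phi_\alpha(s,c(s))\equiv0\quad\text{for all }\alpha .
\end{equation}
In particular $c=a$ solves \eqref{e:system}. Theorem~\ref{t:artin} gives a real-algebraic solution $a^\ell\colon(\R^k,0)\to(\C^r,0)$ with the same $\ell$-jet as $a$. Extend $a^\ell$ holomorphically to $(\C^k,0)$ and put $h^\ell(z,u)=H(z,a^\ell(u))$.
\end{proof}

\subsection{Algebraicity on the fibres}

\begin{Lem}\label{l:fibre}
Let $M$ be a family that is generic in $\C^{n+k}$. Assume that $M_0$ is minimal at $0$, and that $M$ or $M_0$ is holomorphically nondegenerate. Let $h\colon(\C^{n+k},0)\to(\C^{n+k},0)$ be holomorphic, with $\Jac h\not\equiv0$, and suppose that $h$ sends $M$ into a real-algebraic submanifold $M'$ of the same dimension. Then $h$ is fibrewise algebraic.
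\end{Lem}

\begin{proof}
Take a small connected representative of $M$ inside a polydisc on which $h$ is holomorphic. It is defined by equations $\im u=0$ and $\rho(z,\bar z,\re u)=0$, and its fibres are generic in $\C^n$. The CR vector fields of $M$ annihilate $u$ and $\bar u$, so they restrict to the CR vector fields of the fibres. These fields, their conjugates and their brackets span $\C T_0M_0$ at $0$, and therefore span $\C T_zM_s$ at all nearby $(z,s)\in M$. After shrinking $M$, the CR orbit of $(z,s)$ is thus $M_s\times\{s\}$, with intrinsic complexification $\C^n\times\{s\}$.

The complex gradients of the functions $\im u_j$ span $\{0\}\times\C^k$. Hence $M$ is finitely nondegenerate at $(z,s)$ if and only if $M_s$ is finitely nondegenerate at $z$. Under either nondegeneracy assumption, such points form a nonempty open subset of $M$. Since $M$ is generic, $\Jac h$ cannot vanish identically on this subset. So there is a nonempty open set $\Omega\subset M$ of finitely nondegenerate points at which $\Jac h\neq0$.

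At $q=(z,s)\in\Omega$, the map $h$ sends $(M,q)$ biholomorphically onto $(M',h(q))$. By Theorem~\ref{t:ber}, $h(\cdot,s)$ is algebraic. These values of $s$ fill the projection of $\Omega$, which is open in $\R^k$.
\end{proof}

\subsection{The generic case}
We may assume that all base points are $0$.

In Theorem~\ref{t:app}, let $M$ and $M'$ be the total spaces, and suppose that they are generic. The map $h(z,u)=(B(z,u),\varphi(u))$ is a biholomorphism from $(M,0)$ onto $(M',0)$, and $B(0,u)\equiv0$. Lemma~\ref{l:fibre} and Theorem~\ref{t:technic} give an algebraic map
\[
h^\ell(z,u)=(B^\ell(z,u),\varphi^\ell(u)),\qquad B^\ell(0,u)\equiv0,
\]
which sends $M$ into $M'$ and has the same $\ell$-jet as $h$. Since $h^\ell(0,s)\in M'\subset\C^n\times\R^k$, the map $\varphi^\ell$ is real on $\R^k$. Since $\ell\geq1$, the maps $\varphi^\ell$ and $B^\ell(\cdot,s)$ are invertible near $0$ for small $s$. Thus $B^\ell(\cdot,s)$ sends $(M_s,0)$ into $(M'_{\varphi^\ell(s)},0)$, and it is onto because the dimensions agree.

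In Theorem~\ref{t:geom}, suppose that $M$ is generic. Because its orbits have constant dimension, there are algebraic coordinates in which $M$ is a family whose fibres are the CR orbits (\cite[Lemma 3.4.1]{BER96}, \cite[Proposition 3.4]{BRZ1}). Then $M_0$ is minimal, and Lemma~\ref{l:fibre} and Theorem~\ref{t:technic} apply again.

\subsection{The non-generic case and end of the proof}
In the remaining cases of both theorems, $h$ is a biholomorphism from $(M,0)$ onto $(M',0)$. It maps the intrinsic complexification $X$ of $M$ onto the intrinsic complexification $X'$ of $M'$. Choose algebraic coordinates in which $X$ and $X'$ are linear subspaces.

For deformations this can be done without changing $u$ or the set $\{z=0\}$. Indeed, $X$ contains $\{0\}\times\C^k$ near $0$. After a linear change of $z=(z',z'')$ it is therefore a graph $z''=\psi(z',u)$ with $\psi(0,u)\equiv0$, and we replace $z''$ by $z''-\psi$. The same applies to $X'$.

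Now $M$ is generic in $X$, and $g=h|_X\colon X\to X'$ satisfies the hypotheses of the generic case. Let $g^\ell$ be the approximation obtained there, and let $\pi$ be a linear projection onto $X$; for deformations take $\pi(z',z'',u)=(z',0,u)$. Put
\[
h^\ell=g^\ell\circ\pi+T^\ell(h-g\circ\pi),
\]
where $T^\ell$ denotes the Taylor polynomial of order $\ell$ at $0$. This map is algebraic and has the same $\ell$-jet as $h$. The second term vanishes on $X$, so $h^\ell|_X=g^\ell$ and $h^\ell(M)\subset M'$. For deformations, the second term also vanishes for $z=0$ and its last $k$ components are zero. Hence $h^\ell$ again has the form $(B^\ell,\varphi^\ell)$ with $B^\ell(0,u)\equiv0$, and we conclude as before. This proves Theorems~\ref{t:app} and \ref{t:geom}, and with them Theorem~\ref{t:main}. \qed

\section{Proof of Theorem~\ref{t:ber}}\label{s:ber}

The argument is the standard one of Baouendi, Ebenfelt and Rothschild \cite{BER96, BERbook}. Let $X$ be the intrinsic complexification of the CR orbit of $q$. Choose algebraic normal coordinates $Z=(\xi,\eta)\in\C^{N-d}\times\C^d$ vanishing at $q$. Then $M$ is given by $\eta=\Theta(\xi,\bar Z)$ with $\Theta$ algebraic, and its complex tangent space at $0$ is $\{\eta=0\}$. With $\zeta=(\chi,\sigma)$, the complexification of $M$ is
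\[
\mathcal M=\{(Z,\zeta):\eta=\Theta(\xi,\zeta)\}=\{(Z,\zeta):\sigma=\bar\Theta(\chi,Z)\}.
\]
Use primed notation for the target $M'$, and split $h=(f,g)$ accordingly. On $\mathcal M$ we have
\begin{equation}\label{e:basic}
\bar g(\zeta)=\bar\Theta'(\bar f(\zeta),h(Z)).
\end{equation}

The vector fields $\mathcal L_i=\partial_{\chi_i}+\bar\Theta_{\chi_i}\cdot\partial_\sigma$ and $\mathcal T_j=\partial_{Z_j}+\bar\Theta_{Z_j}\cdot\partial_\sigma$ are tangent to $\mathcal M$ and have algebraic coefficients. The $\mathcal L_i$ annihilate $h(Z)$. The matrix $(\mathcal L_i\bar f_j)$ is invertible at $0$, because $dh(0)$ maps one complex tangent space onto the other. Applying the $\mathcal L_i$ repeatedly to \eqref{e:basic} and using Cramer's rule, we get on $\mathcal M$
\[
(\partial_{\chi'}^\beta\bar\Theta')(\bar f(\zeta),h(Z))=\Lambda_\beta\bigl(Z,\zeta,j^{|\beta|}\bar h(\zeta)\bigr),
\]
where $j^e$ denotes the $e$-jet and $\Lambda_\beta$ is algebraic near $(0,0,j^{|\beta|}\bar h(0))$.

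The germ $(M',0)$ is finitely nondegenerate because $(M,0)$ is. This means that the $Z'$-gradients at $0$ of the components of the maps $\partial_{\chi'}^\beta\bar\Theta'(\chi',Z')$ span $\C^N$. We can therefore solve $N$ of the above scalar equations for $h(Z)$ by the implicit function theorem. Applying the $\mathcal T_j$ to the result, we find an integer $e$ and algebraic germs $\Psi_\alpha$ such that, on $\mathcal M$,
\begin{equation}\label{e:refl}
\partial^\alpha h(Z)=\Psi_\alpha\bigl(Z,\zeta,j^{e+|\alpha|}\bar h(\zeta)\bigr)\quad\text{for all }\alpha .
\end{equation}

Define the Segre mappings by $v_0=0$ and
\[
v_{j+1}(t^1,\dots,t^{j+1})=\bigl(t^{j+1},\Theta(t^{j+1},\bar v_j(t^1,\dots,t^j))\bigr),\qquad t^i\in\C^{N-d}.
\]
They are algebraic, and $(v_{j+1},\bar v_j)$ takes values in $\mathcal M$. The maps $(\partial^\alpha h)\circ v_0$ are constant. If all $(\partial^\alpha h)\circ v_j$ are algebraic, then so are their conjugates, and \eqref{e:refl} shows that all $(\partial^\alpha h)\circ v_{j+1}$ are algebraic. Hence $h\circ v_j$ is algebraic for every $j$.

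By the Segre set theorem \cite[Theorem 2.2.1]{BER96}, for large $j$ the map $v_j$ takes values in $X$ and has generic rank $\dim X$. It thus has an algebraic right inverse on a nonempty open subset of $X$. So $h|_X$ is algebraic on that subset, and hence on $X$. \qed

\begin{thebibliography}{BER96}

\bibitem[A69]{A69} M. Artin, Algebraic approximation of structures over complete local rings, {\em Publ. Math. IH\'ES} {\bf 36} (1969), 23--58.

\bibitem[AM65]{AM} M. Artin and B. Mazur, On periodic points, {\em Ann. of Math.} {\bf 81} (1965), 82--99.

\bibitem[BER96]{BER96} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, Algebraicity of holomorphic mappings between real algebraic sets in $\C^n$, {\em Acta Math.} {\bf 177} (1996), 225--273.

\bibitem[BER99]{BERbook} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, {\em Real Submanifolds in Complex Space and Their Mappings}, Princeton Univ. Press, 1999.

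\bibitem[BRZ1]{BRZ1} M. S. Baouendi, L. P. Rothschild and D. Zaitsev, Equivalences of real submanifolds in complex space, {\em J. Differential Geom.} {\bf 59} (2001), 301--351.

\bibitem[BRZ2]{BRZ2} M. S. Baouendi, L. P. Rothschild and D. Zaitsev, Points in general position in real-analytic submanifolds in $\C^N$ and applications, in {\em Complex Analysis and Geometry (Columbus, 1999)}, de Gruyter, 2001, 1--20.

\bibitem[BCR98]{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\em Real Algebraic Geometry}, Springer, 1998.

\bibitem[BM48]{BM} S. Bochner and W. T. Martin, {\em Several Complex Variables}, Princeton Univ. Press, 1948.

\bibitem[CPR]{CPR} F.-J. Castro-Jim\'enez, D. Popescu and G. Rond, Linear nested Artin approximation theorem for algebraic power series, arXiv:1511.09275.

\bibitem[EGA]{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie, {\em Publ. Math. IH\'ES} {\bf 24} (1965).

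\bibitem[LM]{LM} B. Lamel and N. Mir, Holomorphic versus algebraic equivalence for deformations of real-algebraic CR manifolds, {\em Comm. Anal. Geom.} {\bf 18} (2010); arXiv:1106.3151.

\bibitem[Ma80]{Ma1} H. Matsumura, {\em Commutative Algebra}, second edition, Benjamin/Cummings, 1980.

\bibitem[Ma86]{Ma2} H. Matsumura, {\em Commutative Ring Theory}, Cambridge Univ. Press, 1986.

\bibitem[Mi12]{Mir12} N. Mir, Algebraic approximation in CR geometry, {\em J. Math. Pures Appl.} {\bf 98} (2012), 72--88.

\bibitem[Mi14]{Mir14} N. Mir, Artin's approximation theorems and Cauchy-Riemann geometry, {\em Methods Appl. Anal.} {\bf 21} (2014), 481--502.

\bibitem[Na62]{Na} M. Nagata, {\em Local Rings}, Interscience, 1962.

\bibitem[Po07]{Po} H. Poincar\'e, Les fonctions analytiques de deux variables et la repr\'esentation conforme, {\em Rend. Circ. Mat. Palermo} {\bf 23} (1907), 185--220.

\bibitem[P86]{P} D. Popescu, General N\'eron desingularization and approximation, {\em Nagoya Math. J.} {\bf 104} (1986), 85--115.

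\bibitem[We77]{We} S. M. Webster, On the mapping problem for algebraic real hypersurfaces, {\em Invent. Math.} {\bf 43} (1977), 53--68.

\end{thebibliography}

\end{document}
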